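# A short proof that $\mathbb Z_3\times\mathbb Z_3$ crossed products are sums of three symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field containing a primitive ninth root of unity, Matzri proved that the Brauer class of a $\mathbb Z_3\times\mathbb Z_3$ crossed product is a sum of four symbols, and a sum of 31 symbols of degree 3 when the exponent is 3. We give a short elementary proof, which also lowers these bounds to three and five. The main step is to read off a cyclic splitting field from Cardano's formula. The proof uses neither generic algebras nor the chain lemma.

## 1. Introduction

Throughout, $F$ is a field containing a primitive ninth root of unity $\zeta$, and $\rho=\zeta^3$. In particular, $\operatorname{char}F\ne3$. For $n\in\{3,9\}$, we write $(x,y)_n$ for the symbol algebra with generators $i,j$ and relations
$$i^n=x,\qquad j^n=y,\qquad ji=\zeta^{9/n}ij,$$
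and also for its Brauer class. Brauer groups are written additively.

A *$\mathbb Z_3\times\mathbb Z_3$ crossed product* is a central simple $F$-algebra of degree 9 containing a Galois field extension $E/F$ with group $\mathbb Z_3\times\mathbb Z_3$. By Kummer theory, $E=F(\sqrt[3]a,\sqrt[3]b)$ for some $a,b\in F^\times$.

**Theorem.** *Let $A$ be a $\mathbb Z_3\times\mathbb Z_3$ crossed product with maximal subfield $F(\sqrt[3]a,\sqrt[3]b)$.*

1. *There are $d,e,f,g\in F^\times$ such that*
$$[A]=(d,e)_9+(a,f)_3+(b,g)_3 .$$
2. *If $3[A]=0$, then $[A]$ is a sum of five symbols of degree 3.*

### Previous results

The best previous bounds known to me are Matzri's [M1]. They build on the treatment of $\mathbb Z_n\times\mathbb Z_2$ crossed products by Lorenz, Reichstein, Rowen and Saltman [LRRS]. Matzri's bounds are the ones recorded in [M2] and [B]. (The bound 31 is quoted in [B] assuming only a cube root of unity. The proof in [M1] assumes a ninth root, as we do.)

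| Algebra | Symbols in [M1] | Symbols here |
|---|---|---|
| $\mathbb Z_3\times\mathbb Z_3$ crossed product | 3 of degree 9 and 1 of degree 3 | 1 of degree 9 and 2 of degree 3 |
| the same, of exponent 3 | 31 of degree 3 | 5 of degree 3 |
| any algebra of degree 9 | 26880 of degree 9 and 8960 of degree 3 | 1120 of degree 9 and 2240 of degree 3 |
| the same, of exponent 3 | 277760 of degree 3 | 5600 of degree 3 |

Each new bound implies the old one, since $(x,y)_3=(x^3,y)_9$ and one may add trivial symbols. The last two rows, and Matzri's bound on essential dimension, are deduced in Section 4.

### What is new

We keep Matzri's opening idea, which is to twist $A$ by a symbol so that a certain cube has trace zero. Lemma 2 gives a direct proof of this step for every crossed product.

From there, the proof in [M1] uses genericity to construct a second maximal subfield and makes it Galois by a quadratic extension. It then rewrites the algebra as a new crossed product, twists it by a symbol of degree 9, and finds an element with central ninth power. This leaves two symbols of degree 9 over the quadratic extension. In exponent 3, these must be linked by Rost's chain lemma [R].

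Lemma 3 replaces all of these steps by one computation. Cardano's formula exhibits the root of a cubic as a norm, and this gives a cyclic splitting field over the quadratic resolvent field. Only one symbol of degree 9 appears, so no chain lemma is needed. The first slot of that symbol has norm a ninth power, so its corestriction to $F$ is still a single symbol. This last step is in the spirit of Mammone and Tignol's proof [MT] of the Rowen–Saltman theorem that dihedral algebras are cyclic.

### Standard facts

Besides the Skolem–Noether and double centralizer theorems, the proof of the Theorem uses only the following textbook facts (see [GS]). They hold over any field $K\supseteq F$.

* **(S1)** Symbols are bimultiplicative, $(x,-x)_n=(x,1-x)_n=0$, and $(x^3,y)_9=(x,y)_3$.
* **(S2)** $(x,y)_3=0$ if and only if $y$ is a norm from $K[X]/(X^3-x)$.
* **(S3)** Every class split by the cyclic extension $K(\sqrt[9]x)$ has the form $(x,y)_9$ with $y\in K^\times$. The degree of the extension may be any divisor of 9.
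* **(S4)** For $L/K$ finite and separable, $\operatorname{cor}_{L/K}\circ\operatorname{res}_{L/K}$ is multiplication by $[L:K]$. For $x\in K^\times$ and $y\in L^\times$, we have $\operatorname{cor}_{L/K}(x,y)_n=(x,N_{L/K}y)_n$, and likewise with the slots exchanged.
* **(S5)** Every central simple algebra of degree 3 is a symbol algebra (Wedderburn [W]).

## 2. Three lemmas

The first lemma is the easy linear case of the Rosset–Tate computation [RT].

**Lemma 1.** *Let $L/F$ be finite and separable, and let $x,y\in L^\times$ with $y\in F+Fx$. Then*
$$\operatorname{cor}_{L/F}(x,y)_n=(N_{L/F}x,\,f)_n+(g,h)_n\quad\text{for some } f,g,h\in F^\times.$$

*Proof.* Write $y=\lambda+\mu x$ with $\lambda,\mu\in F$. If $\mu=0$, then $(x,y)_n=(x,\lambda)_n$. If $\lambda=0$, then $(x,y)_n=(x,-\mu)_n$. Otherwise put $g=-\lambda/\mu$, so that $y=\lambda(1-x/g)$. Since $(x/g,1-x/g)_n=0$, we get
$$(x,y)_n=(x,\lambda)_n+(g,1-x/g)_n.$$
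In each case, (S4) gives the result. ∎

**Lemma 2.** *Let $A$ be as in the Theorem. For some $c\in F^\times$, the class $[A]+(b,c)_3$ is represented by an algebra $B$ of degree 9 containing elements $s$ and $v\neq0$ such that*
$$s^3=a,\qquad vs=\rho sv,\qquad \operatorname{Trd}_B(v^3)=0. \tag{$*$}$$

*Proof.* Write the maximal subfield as $F(s,t)$, with $s^3=a$ and $t^3=b$. By Skolem–Noether, there are $z_0,z_1\in A^\times$ with
$$z_ks=\rho sz_k,\qquad z_kt=\rho^ktz_k\qquad(k=0,1).$$
Put $\tau_k=\operatorname{Trd}_A(z_k^3)$. If some $\tau_k$ is zero, take $c=1$, $B=A$ and $v=z_k$.

Otherwise put $c=-\tau_0/\tau_1$, and let $C=(b,c)_3$, with generators $i,j$. In $A\otimes C$, the elements $t^{-1}\otimes i$ and $1\otimes j$ generate a copy of the split algebra $(1,c)_3$. Its centralizer $B$ therefore has degree 9 and class $[A]+(b,c)_3$. The elements $s=s\otimes1$ and
$$v=z_0\otimes1+z_1\otimes j\ne0$$
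commute with $t^{-1}\otimes i$ and $1\otimes j$, so they lie in $B$. Clearly $vs=\rho sv$. Finally,
$$v^3\in(z_0^3+cz_1^3)\otimes1+A\otimes j+A\otimes j^2 .$$
Since $j$ and $j^2$ have reduced trace zero,
$$3\operatorname{Trd}_B(v^3)=\operatorname{Trd}_{A\otimes C}(v^3)=3(\tau_0+c\tau_1)=0.\qquad∎$$

**Lemma 3.** *Let $a\in F^\times$, and let $B$ be a central simple $F$-algebra of degree 9 containing elements $s$ and $v\ne0$ that satisfy $(*)$. Then $[B]=(d,e)_9+(a,f)_3$ for some $d,e,f\in F^\times$.*

*Proof.* If $B$ is not a division algebra, its index divides 3, and (S5) and (S1) give the result with $f=1$. So assume that $B$ is a division algebra.

*Step 1: a cubic subfield.* Put $y=v^3$ and $M=F(y)$. As $y$ is nonzero and has trace zero, $y\notin F$. As $s$ commutes with $y$ but not with $v$, we have $v\notin M$. Since $[F(v):F]$ divides 9, it follows that $[M:F]=3$. The centralizer of $M$ has degree 3 over $M$, represents $[B_M]$, and contains $s$ and $v$. Hence
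$$[B_M]=(a,y)_3. \tag{1}$$

Since $3\operatorname{Tr}_{M/F}(y)=\operatorname{Trd}_B(y)=0$, the minimal polynomial of $y$ has the form $T^3-3mT-q$, with $q\ne0$. If $m=0$, then (1) shows that $M(\sqrt[3]y)=F(\sqrt[9]q)$ splits $B$, and we are done by (S3). So assume $m\neq0$. The minimal polynomial of $my$ is then
$$\varphi(T)=T^3-3m^3T-m^3q .$$

*Step 2: Cardano's formula.* In an algebraic closure of $F$, choose $\delta$ and $w$ with
$$\delta^2-m^3q\,\delta+m^9=0,\qquad w^9=\delta/a^3 .$$
Put $L=F(\delta)$ and
$$r=aw^3,\qquad r'=a^{-1}(m/w)^3 .$$
Then $rr'=m^3$ and $r^3+r'^3=\delta+m^9/\delta=m^3q$, so $\varphi(r+r')=0$. We may therefore embed $M$ in $L(w)$ by $my\mapsto r+r'$.

Now $r+r'$ is the norm of $wX+(m/w)X^{-1}$ from $L(w)[X]/(X^3-a)$. By (1) and (S2), over $L(w)$ we have
$$[B_{L(w)}]+(a,m)_3=(a,r+r')_3=0 .$$
By (S3), there is $\varepsilon\in L^\times$ with $[B_L]+(a,m)_3=(\delta/a^3,\varepsilon)_9$. That is,
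$$[B_L]=(\delta,\varepsilon)_9-(a,m\varepsilon)_3. \tag{2}$$

*Step 3: descent.* If $L=F$, we are done. Otherwise $L=F+F\delta$ is quadratic over $F$. It is separable, even in characteristic 2, because $m^3q\ne0$. Since $N_{L/F}\delta=m^9$ is a ninth power, Lemma 1 shows that $\operatorname{cor}_{L/F}(\delta,\varepsilon)_9$ is a single symbol $(g,h)_9$. Taking the corestriction of (2) gives
$$2[B]=(g,h)_9-(a,N_{L/F}(m\varepsilon))_3 .$$
Multiply by 5 and use $9[B]=0$. ∎

## 3. Proof of the Theorem

**Part 1.** Lemmas 2 and 3 give
$$[A]=[B]-(b,c)_3=(d,e)_9+(a,f)_3+(b,c^{-1})_3 .$$

**Part 2.** By Part 1, $(d,e)_3=3[A]=0$. It suffices to write $(d,e)_9$ as a sum of three symbols of degree 3. This is a special case of a theorem of Tignol [T], and we include the short argument.

If $d$ is a cube in $F$, apply (S1). Otherwise let $K=F(\theta)$ with $\theta^3=d$. By (S2), $e=N_{K/F}\xi$ for some $\xi\in K^\times$. Hence
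$$(d,e)_9=\operatorname{cor}_{K/F}(\theta^3,\xi)_9=\operatorname{cor}_{K/F}(\theta,\xi)_3 .$$
The planes $V=F+F\theta$ and $\xi V$ meet nontrivially in the three-dimensional space $K$. So $\xi=y_1/y_2$ with $y_1,y_2\in V$ nonzero. Apply Lemma 1 to $(\theta,y_1)_3$ and $(\theta,y_2)_3$. Since $N_{K/F}\theta=d$, we obtain
$$(d,e)_9=(d,f_1/f_2)_3+(g_1,h_1)_3+(g_2,h_2^{-1})_3$$
with all entries in $F^\times$. ∎

## 4. Arbitrary algebras of degree 9

As in [M1], the general case follows from the Rowen–Saltman reduction to crossed products [RS]. Counting partitions, instead of passing to a Sylow subgroup of $S_9$, lowers the degree of the required extension from 8960 to 1120.

**Lemma 4.** *Let $A$ be a central division $F$-algebra of degree 9. There is a separable extension $P/F$, of degree prime to 3 and at most 1120, such that $A_P$ is a $\mathbb Z_3\times\mathbb Z_3$ crossed product.*

*Proof.* Let $K$ be a separable maximal subfield of $A$, and let $\Omega$ be the set of its nine $F$-embeddings in a separable closure of $F$. The absolute Galois group of $F$ acts on the set of cyclically ordered partitions of $\Omega$ into three triples. There are $9!/(6^3\cdot3)=560$ of these, so some orbit has size prime to 3. Let $\Gamma$ be the stabilizer of a partition in such an orbit, and let $Q$ be its fixed field. Then $[Q:F]$ is prime to 3 and at most 560. Hence $A_Q$ is a division algebra, and $K\otimes_FQ$ is a field.

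It follows that $\Gamma$ is transitive on $\Omega$, so its action on the three triples defines a surjection $\Gamma\to\mathbb Z_3$. The kernel contains the stabilizer in $\Gamma$ of each point of $\Omega$. Thus $K\otimes_FQ$ contains a cyclic cubic extension $Q(s)$ of $Q$, with $s^3\in Q$. Choose $v\in A_Q^\times$ with $vs=\rho sv$.

There is a cubic extension $M/Q$ in $A_Q$ that commutes with both $s$ and $v$. If $v^3\notin Q$, take $M=Q(v^3)$, as in Lemma 3. If $v^3\in Q$, then $s$ and $v$ generate a symbol algebra of degree 3, and we take a maximal subfield of its centralizer.

Since $s$ does not commute with $v$, we have $s\notin M$, so $[M(s):Q]=9$. Choose a separable extension $P/Q$ of degree at most 2 over which $M$ becomes cyclic. Then $M(s)\otimes_QP$ is a maximal subfield of $A_P$ with Galois group $\mathbb Z_3\times\mathbb Z_3$. ∎

**Corollary.** *Let $A$ be a central simple $F$-algebra of degree 9.*

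1. *$[A]$ is a sum of 1120 symbols of degree 9 and 2240 symbols of degree 3.*
2. *If $3[A]=0$, then $[A]$ is a sum of 5600 symbols of degree 3.*
3. *Relative to any base field $k\subseteq F$, the algebra $M_9(A)$ has essential 3-dimension at most 6. Hence the class of $A$ has essential 3-dimension at most 6, in the sense of [M1].*

*Proof.* If $A$ is not a division algebra, all three statements follow from (S5). Otherwise take $P$ as in Lemma 4 and apply the Theorem to $A_P$.

The Rosset–Tate theorem [RT] says that the corestriction from $P$ to $F$ of a symbol of degree $n$ is a sum of at most $[P:F]$ symbols of degree $n$. This gives statements 1 and 2 for the class $[P:F]\cdot[A]$. Multiplying by an inverse of $[P:F]$ modulo 9 gives them for $[A]$.

For statement 3, the Theorem and a comparison of degrees give
$$M_9(A)_P\cong(d,e)_9\otimes(a,f)_3\otimes(b,g)_3,$$
with entries in $P^\times$. The right side is defined over $k(\zeta,a,b,d,e,f,g)$, which has transcendence degree at most 6 over $k$. Since $[P:F]$ is prime to 3, the claim follows. ∎
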